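\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mf}{\mathfrak{M}_f}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\crr}{\mathfrak{r}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\db}{\mathsf{db}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}[2]{[#1\,|\,#2]}

\title{Preantipodes and matrix coefficients of rigid monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saracco proved that the coquasi-bialgebra reconstructed from a right rigid monoidal category, by means of a neutral quasi-monoidal functor to finitely generated projective modules over a commutative ring, has a preantipode $S$. We give a short proof from the generators and relations of the coend. For a matrix coefficient $h$, the tensor $\sum h_1\otimes S(h_2)\otimes h_3$ has a closed form, and the three axioms follow by applying two linear maps to it.
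\end{abstract}

\maketitle

\section*{Introduction}

Tannaka reconstruction attaches a coalgebra $H$, spanned by matrix coefficients, to a functor $F$ from an essentially small category $\cC$ to finitely generated projective modules. If $\cC$ and $F$ are monoidal then $H$ is a bialgebra, and Ulbrich \cite{Ul} showed that duals in $\cC$ provide an antipode (see \cite{Riv} for the symmetric case and \cite{JS} for an exposition).

In \cite{Maj}, Majid allowed $F$ to preserve tensor products without respecting the associativity constraints, and he obtained a coquasi-bialgebra. In this generality $F$ need not send a dual object to the dual module, and $H$ may fail to be a coquasi-Hopf algebra even though $\cC$ is rigid \cite[Example 4.5.1]{SchExt}. The appropriate substitute for the antipode is the preantipode of Ardizzoni and Pavarin \cite{AP}. Indeed, the main theorem of Saracco's paper \cite[Theorem 2.14]{Sar} states that, over any commutative ring, $H$ has a preantipode whenever $\cC$ is right rigid.

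We know of two earlier arguments. The one in \cite{Sar} lifts $F$ to a monoidal functor with values in $H$-comodules and transports the duals along it. It then obtains a map $S$ from an operator on natural transformations, and checks each of the three axioms by a separate chain of five braided diagrams. The other one, recorded in \cite[Remark 2.1]{Sar}, requires a base field. It extends rigidity to all finite-dimensional comodules and then appeals to Schauenburg's structure theorem \cite{SchTwo}, which yields a preantipode by \cite{AP}.

In Section \ref{sec:main} we prove the full statement (Theorem \ref{thm:main}) without leaving $H$. Write $\co{x}{f}$ for the coefficient of a vector $x\in F(X)$ and a linear form $f$ on $F(X)$. Let $\sum e^1\otimes e^2$ and $\sum d^1\otimes d^2$ be the tensors which $F$ assigns to the evaluation and the coevaluation of $X$. For $h=\co{x}{f}$, the candidate $S$ satisfies
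\[
\sum h_1\otimes S(h_2)\otimes h_3=\sum\co{x}{e^1}\otimes\co{d^1}{e^2}\otimes\co{d^2}{f}.
\]
The left-hand side of each axiom is a linear image of this one tensor. Multiplying its outer factors into the middle one gives the first two axioms at once, by the defining relation of $H$. Applying the reassociator gives the third, by the zigzag identity. Thus the three diagrammatic verifications are replaced by two substitutions in a single formula. The monoidal category of comodules, the lifting of $F$, the transport of duals and the operator on natural transformations are not needed.

The map $S$ itself is Saracco's, and only the verification is new. Computing with generators and relations of the coend is classical \cite{JS}. Our brackets are adapted from Pfeiffer \cite[\S2.3]{Pf}, who describes in this way the antipode of a reconstructed weak Hopf algebra. The tensor $\sum h_1\otimes S(h_2)\otimes h_3$ occurs in \cite[\S3]{AP}, where the axioms were first extracted from it. We close the paper by recovering the Hopf and coquasi-Hopf cases.

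\section{Rigid categories and preantipodes}

This section fixes the definitions. Throughout, $\K$ is a commutative ring, $\otimes$ means $\otimes_\K$, and $\Mf$ is the category of finitely generated projective $\K$-modules. Every $V$ in $\Mf$ has a finite dual basis $v_i\in V$, $v^i\in V^*$, so that
\[
x=\sum_i v^i(x)v_i,\qquad f=\sum_i f(v_i)v^i\qquad (x\in V,\ f\in V^*).
\]
For $V,W$ in $\Mf$ we identify $(V\otimes W)^*$ with $V^*\otimes W^*$.

\subsection{Quasi-monoidal functors and duals}

Let $(\cC,\boxtimes,\I,\ca,\cl,\crr)$ be a monoidal category, where $\ca_{X,Y,Z}\colon(X\boxtimes Y)\boxtimes Z\to X\boxtimes(Y\boxtimes Z)$. A \emph{neutral quasi-monoidal functor} is a functor $F\colon\cC\to\Mf$ with a natural isomorphism $\varphi\colon F(X)\otimes F(Y)\to F(X\boxtimes Y)$ and an isomorphism $\varphi_0\colon\K\to F(\I)$ such that
\begin{equation}\label{eq:neutral}
F(\cl_X)\varphi(\varphi_0(1)\otimes x)=x=F(\crr_X)\varphi(x\otimes\varphi_0(1))\qquad(x\in F(X)).
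\end{equation}
It is \emph{monoidal} when all the automorphisms
\begin{equation}\label{eq:Phi}
\Phi_{X,Y,Z}:=(\varphi^{-1}\otimes\id)\,\varphi^{-1}\,F(\ca_{X,Y,Z}^{-1})\,\varphi\,(\id\otimes\varphi)
\end{equation}
of $F(X)\otimes F(Y)\otimes F(Z)$ are identities. We do not assume this.

A \emph{right dual} of $X$ is an object $X^\star$ with morphisms $\ev_X\colon X\boxtimes X^\star\to\I$ and $\db_X\colon\I\to X^\star\boxtimes X$ satisfying the zigzag identities
\begin{align}
\cl_X(\ev_X\boxtimes X)\,\ca^{-1}(X\boxtimes\db_X)\,\crr_X^{-1}&=\id_X,\label{eq:zig}\\
\crr_{X^\star}(X^\star\boxtimes\ev_X)\,\ca\,(\db_X\boxtimes X^\star)\,\cl_{X^\star}^{-1}&=\id_{X^\star}.\label{eq:zag}
\end{align}
The category is \emph{right rigid} when all its objects have right duals. In that case each $g\colon X\to Y$ has the usual transpose $g^\star\colon Y^\star\to X^\star$, for which
\begin{equation}\label{eq:transpose}
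(g^\star\boxtimes Y)\,\db_Y=(X^\star\boxtimes g)\,\db_X,\qquad
\ev_X(X\boxtimes g^\star)=\ev_Y(g\boxtimes Y^\star).
\end{equation}
Namely, with the constraints of $\cC$ suppressed by coherence,
\[
g^\star=(X^\star\boxtimes\ev_Y)(X^\star\boxtimes g\boxtimes Y^\star)(\db_X\boxtimes Y^\star),
\]
and the two equalities follow from \eqref{eq:zig} for $Y$ and for $X$ respectively.

\subsection{Coquasi-bialgebras and their preantipodes}

We write $\Delta(h)=\sum h_1\otimes h_2$ and denote convolution by $*$. A \emph{coquasi-bialgebra} is a coalgebra $H$ with coalgebra maps $m\colon H\otimes H\to H$, $a\otimes b\mapsto ab$, and $\K\to H$, $1\mapsto 1_H$, and with a convolution invertible form $\omega\colon H^{\otimes3}\to\K$, such that
\begin{gather*}
\omega(H\otimes H\otimes m)*\omega(m\otimes H\otimes H)=(\varepsilon\otimes\omega)*\omega(H\otimes m\otimes H)*(\omega\otimes\varepsilon),\\
m(H\otimes m)*\omega=\omega*m(m\otimes H),\\
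\omega(a\otimes1_H\otimes b)=\varepsilon(a)\varepsilon(b),\qquad 1_Ha=a=a1_H.
\end{gather*}

\begin{definition}[{\cite[Definition 3.6]{AP}}]
A linear map $S\colon H\to H$ is a \emph{preantipode} if every $h\in H$ satisfies
\begin{align}
\sum S(h_1)_1h_2\otimes S(h_1)_2&=1_H\otimes S(h),\tag{P1}\label{P1}\\
\sum S(h_2)_1\otimes h_1S(h_2)_2&=S(h)\otimes1_H,\tag{P2}\label{P2}\\
\sum\omega(h_1\otimes S(h_2)\otimes h_3)&=\varepsilon(h).\tag{P3}\label{P3}
\end{align}
\end{definition}

\section{Matrix coefficients and the reconstruction of the preantipode}\label{sec:main}

From now on $\cC$ is an essentially small monoidal category and $F\colon\cC\to\Mf$ is a neutral quasi-monoidal functor. Passing to an equivalent monoidal category does not change the coend, so we may take $\cC$ to be small.

\subsection{The coendomorphism coquasi-bialgebra}

The coend $H=\int^XF(X)\otimes F(X)^*$ is the $\K$-module generated by the \emph{coefficients} $\co{x}{f}=\co{x}{f}_X$, which are bilinear in $x\in F(X)$ and $f\in F(X)^*$, subject to
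\begin{equation}\tag{R}\label{R}
\co{F(g)x}{f}_Y=\co{x}{fF(g)}_X
\end{equation}
for all $g\colon X\to Y$, $x\in F(X)$ and $f\in F(Y)^*$. Its structure maps are
\begin{gather}
\Delta\co{x}{f}=\sum_i\co{x}{v^i}\otimes\co{v_i}{f},\qquad\varepsilon\co{x}{f}=f(x),\label{eq:Delta}\\
\co{x}{f}\co{y}{p}=\co{\varphi(x\otimes y)}{(f\otimes p)\varphi^{-1}},\qquad1_H=\co{\varphi_0(1)}{\varphi_0^{-1}},\label{eq:m}\\
\omega\bigl(\co{x}{f}\otimes\co{y}{p}\otimes\co{z}{q}\bigr)=(f\otimes p\otimes q)\,\Phi(x\otimes y\otimes z),\label{eq:omega}
\end{gather}
where $v_i,v^i$ is a dual basis of $F(X)$. Majid's theorem \cite[Theorem 2.2]{Maj} asserts that they make $H$ a coquasi-bialgebra, the \emph{coendomorphism coquasi-bialgebra} of $(\cC,F)$. We need this fact only in order to state the result. The proof uses just that $H$ is a coalgebra and that $\varepsilon$ is multiplicative and unital, which can be read off \eqref{eq:Delta} and \eqref{eq:m}.

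\begin{remark}\label{rem:same}
These are the structure maps of \cite[\S2.1]{Sar}. There they are defined through the universal coaction $\delta(x)=\sum x_{-1}\otimes x_0:=\sum_i\co{x}{v^i}\otimes v_i$, by requiring that $\delta$ be coassociative and counital and that
\begin{gather*}
\sum x_{-1}y_{-1}\otimes\varphi(x_0\otimes y_0)=\delta\varphi(x\otimes y),\qquad 1_H\otimes\varphi_0(1)=\delta\varphi_0(1),\\
\sum\omega(x_{-1}\otimes y_{-1}\otimes z_{-1})\,x_0\otimes y_0\otimes z_0=\Phi(x\otimes y\otimes z).
\end{gather*}
Since $\sum x_{-1}f(x_0)=\co{x}{f}$, pairing these conditions with linear forms gives \eqref{eq:Delta}--\eqref{eq:omega}.
\end{remark}

\subsection{The map \texorpdfstring{$S$}{S}}

Assume now that $\cC$ is right rigid and choose a right dual for each object. Given $X$, put $V=F(X)$, $W=F(X^\star)$ and
\begin{align*}
d&=\sum d^1\otimes d^2:=\varphi^{-1}F(\db_X)\varphi_0(1)\in W\otimes V,\\
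e&=\sum e^1\otimes e^2:=\varphi_0^{-1}F(\ev_X)\varphi\in V^*\otimes W^*.
\end{align*}
These tensors turn a form $f$ on $V$ into a vector of $W$, and a vector $x$ of $V$ into a form on $W$:
\[
f^\flat:=\sum d^1f(d^2),\qquad x^\sharp:=\sum e^1(x)e^2.
\]
Neither assignment has to be bijective.

\begin{lemma}\label{lem:S}
The rule $S\co{x}{f}_X:=\co{f^\flat}{x^\sharp}_{X^\star}$ defines a linear map $S\colon H\to H$. For $h=\co{x}{f}$ it satisfies
\begin{equation}\label{eq:key}
\sum h_1\otimes S(h_2)\otimes h_3=\sum\co{x}{e^1}\otimes\co{d^1}{e^2}\otimes\co{d^2}{f}.
\end{equation}
\end{lemma}

\begin{proof}
The rule is bilinear. For $g,x,f$ as in \eqref{R}, the equalities \eqref{eq:transpose} and the naturality of $\varphi$ give $F(g^\star)f^\flat=(fF(g))^\flat$ and $x^\sharp F(g^\star)=(F(g)x)^\sharp$. So the two sides of \eqref{R} are sent to $\co{f^\flat}{x^\sharp F(g^\star)}$ and $\co{F(g^\star)f^\flat}{x^\sharp}$, which agree by \eqref{R} for $g^\star$.

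By \eqref{eq:Delta}, the left-hand side of \eqref{eq:key} is
\[
\sum\co{x}{v^i}\otimes e^1(v_i)\,\co{d^1}{e^2}\,v^j(d^2)\otimes\co{v_j}{f},
\]
and summing over $i$ and $j$ gives the right-hand side.
\end{proof}

\subsection{The preantipode axioms}

\begin{proposition}\label{prop:axioms}
The map $S$ satisfies \eqref{P1}, \eqref{P2} and \eqref{P3}.
\end{proposition}

\begin{proof}
By linearity we may take $h=\co{x}{f}_X$. Let $w\in W$ and $p\in W^*$. By \eqref{eq:m}, the relation \eqref{R} for $\db_X$ and for $\ev_X$ reads
\begin{equation}\label{eq:collapse}
\begin{aligned}
\sum\co{d^1}{p}\co{d^2}{f}&=\co{F(\db_X)\varphi_0(1)}{(p\otimes f)\varphi^{-1}}=p(f^\flat)\,1_H,\\
\sum\co{x}{e^1}\co{w}{e^2}&=\co{\varphi(x\otimes w)}{\varphi_0^{-1}F(\ev_X)}=x^\sharp(w)\,1_H.
\end{aligned}
\end{equation}
Apply $a\otimes b\otimes c\mapsto\sum b_1c\otimes b_2\otimes ab_3$ to \eqref{eq:key}. If $w_i,w^i$ is a dual basis of $W$, we obtain
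\begin{align*}
&\sum S(h_2)_1h_3\otimes S(h_2)_2\otimes h_1S(h_2)_3\\
&\qquad=\sum\co{d^1}{w^i}\co{d^2}{f}\otimes\co{w_i}{w^j}\otimes\co{x}{e^1}\co{w_j}{e^2}\\
&\qquad\overset{\eqref{eq:collapse}}{=}1_H\otimes\co{f^\flat}{x^\sharp}\otimes1_H.
\end{align*}
The middle factor is $S(h)$. Applying $\varepsilon$ to the last factor gives \eqref{P1}, and applying it to the first gives \eqref{P2}.

Next, $F$ turns \eqref{eq:zig} into $(e\otimes\id)\Phi(x\otimes d)=x$, by \eqref{eq:neutral}, \eqref{eq:Phi} and the naturality of $\varphi$. Applying $\omega$ to \eqref{eq:key} therefore gives \eqref{P3}:
\[
\sum\omega(h_1\otimes S(h_2)\otimes h_3)\overset{\eqref{eq:omega}}{=}(e\otimes f)\,\Phi(x\otimes d)=f(x)=\varepsilon(h).\qedhere
\]
\end{proof}

This proves the reconstruction theorem, together with an explicit formula.

\begin{theorem}[{\cite[Theorem 2.14]{Sar}}]\label{thm:main}
Let $\K$ be a commutative ring, $\cC$ an essentially small right rigid monoidal category and $F\colon\cC\to\Mf$ a neutral quasi-monoidal functor. The coendomorphism coquasi-bialgebra of $(\cC,F)$ has a preantipode, given by $S\co{x}{f}=\co{f^\flat}{x^\sharp}$.
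\end{theorem}

\begin{remark}
The first paragraph of the proof of Lemma \ref{lem:S}, applied to $g=\id_X$ and to two different duals of $X$, shows that $S$ does not depend on the chosen duals. In the notation of Remark \ref{rem:same}, the formula for $S$ is equivalent to
\[
\sum S(x_{-1})\otimes x_0=\sum(d^1)_{-1}\,e\bigl(x\otimes(d^1)_0\bigr)\otimes d^2,
\]
which is the equation defining the preantipode in \cite[\S2.4]{Sar}.
\end{remark}

\subsection{The Hopf and coquasi-Hopf cases}

The following two known results come out of the same formulas. We keep the hypotheses of Theorem \ref{thm:main}.

\begin{corollary}[\cite{Ul}]
If $F$ is monoidal, then $H$ is a Hopf algebra with antipode $S$.
\end{corollary}

\begin{proof}
Here $\Phi=\id$, so $\omega=\varepsilon^{\otimes3}$ and the product is associative. Then \eqref{P3} says that $\varepsilon S=\varepsilon$. Applying $\varepsilon$ to the second factor of \eqref{P1} and to the first factor of \eqref{P2} gives $\sum S(h_1)h_2=\varepsilon(h)1_H=\sum h_1S(h_2)$.
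\end{proof}

A \emph{coquasi-antipode} on $H$ consists of an anti-coalgebra map $s\colon H\to H$ and forms $\alpha,\beta\in H^*$ such that $\beta*s*\alpha$ satisfies \eqref{P3} and
\begin{gather}
\sum s(h_1)\alpha(h_2)h_3=\alpha(h)1_H,\qquad\sum h_1\beta(h_2)s(h_3)=\beta(h)1_H,\label{eq:A1}\\
\sum\omega^{-1}\bigl(s(h_1)\otimes\alpha(h_2)h_3\beta(h_4)\otimes s(h_5)\bigr)=\varepsilon(h).\label{eq:A2}
\end{gather}

\begin{corollary}[{cf.\ \cite{HO}, \cite[Remark 2.17]{Sar}}]
If there is a natural isomorphism $F(X^\star)\cong F(X)^*$, then $H$ has a coquasi-antipode with $\beta*s*\alpha=S$.
\end{corollary}

\begin{proof}
Identify $W$ with $V^*$ and $W^*$ with $V$, so that $F(g^\star)=F(g)^*$. Put
\[
s\co{x}{f}=\co{f}{x}_{X^\star},\qquad\alpha\co{x}{f}=f^\flat(x),\qquad\beta\co{x}{f}=x^\sharp(f).
\]
The first rule respects \eqref{R} by \eqref{R} for $g^\star$, and the other two do so by the two equalities at the start of the proof of Lemma \ref{lem:S}. By \eqref{eq:Delta}, $s$ is an anti-coalgebra map. Summing over dual bases as in the proof of \eqref{eq:key}, we find $\beta*s*\alpha=S$, which satisfies \eqref{P3}, and for $h=\co{x}{f}$
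\begin{align*}
\sum s(h_1)\otimes\alpha(h_2)h_3&=\sum\co{d^1}{x}\otimes\co{d^2}{f},\\
\sum h_1\beta(h_2)\otimes s(h_3)&=\sum\co{x}{e^1}\otimes\co{f}{e^2},\\
\sum s(h_1)\otimes\alpha(h_2)h_3\beta(h_4)\otimes s(h_5)&=\sum\co{d^1}{x}\otimes\co{d^2}{e^1}\otimes\co{f}{e^2}.
\end{align*}
The first two lines and \eqref{eq:collapse} give \eqref{eq:A1}. The form $\omega^{-1}$ is given by \eqref{eq:omega} with $\Phi^{-1}$ in place of $\Phi$, so it sends the third line to $(x\otimes e)\Phi^{-1}(d\otimes f)$. This equals $f(x)$ by \eqref{eq:zag}, which proves \eqref{eq:A2}.
\end{proof}

\end{document}
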